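# Linear theories of global fields with absolute values and a ring of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehm and Touchard determined the families of absolute values for which the linear theory of a global field is decidable. We solve the same problem in the presence of a predicate for an arbitrary ring of $T$-integers. Their classification is the case where this ring is the whole field. In general a new threshold appears, governed by the rank of a unit group. We also extend their results on existential theories from one place to families of places.

## 1. Known and new results

Let $k$ be a global field and $\mathbb P$ its set of places. As in [FT], put
$$L_{\mathfrak p}(x,y)\iff |x|_{\mathfrak p}\le |y|_{\mathfrak p},\qquad M_{\mathfrak p}(x,y,z)\iff |xy|_{\mathfrak p}=|z|_{\mathfrak p}.$$
Throughout, $T\subseteq\mathbb P$ is nonempty and contains all archimedean places, and
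$$\mathcal O_T=\{x\in k: |x|_{\mathfrak p}\le 1\text{ for all }\mathfrak p\notin T\}.$$
For $S_1\subseteq S_0\subseteq \mathbb P$ we study
$$\mathcal K(T,S_0,S_1)=\big(k,+,0,1,(\cdot_\lambda)_{\lambda\in k},\ \mathcal O_T,\ (L_{\mathfrak p})_{\mathfrak p\in S_0},\ (M_{\mathfrak p})_{\mathfrak p\in S_1}\big).$$
The sets $T,S_0,S_1$ may be infinite and are assumed computable.

### Previous work

For $T=\mathbb P$ the predicate $\mathcal O_T=k$ is trivial. In this case Fehm and Touchard [FT, Theorem 1.2] proved that the theory is decidable if and only if

$$S_0\text{ contains no complex place and }S_1\text{ contains no archimedean place.}\tag{$*$}$$

Their Theorem 1.1 also treats the existential theory of a single place. Their work is related to earlier work of van den Dries, Weispfenning, and Bodirsky–Fehm.

For linear structures involving integers, the following results are known.

- $(\mathbb Q,+,<,\mathbb Z)$ is decidable (Weispfenning 1999, Miller 2001).
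- $(\mathbb Z,+,(L_p)_p)$ has quantifier elimination in a natural language (Alouf–d'Elbée 2019).
- Büchi arithmetic $(\mathbb N,+,V_p)$ is decidable, and has an analogue over $\mathbb F_q[t]$ (Rigo–Waxweiler 2011). With two distinct prime bases, Büchi arithmetic is undecidable (Villemaire 1992).
- For irrational $\alpha$, the structure $(\mathbb R,+,<,\mathbb Z,x\mapsto\alpha x)$ is decidable exactly when $\alpha$ is quadratic (Hieronymi–Tychonievich 2014, Hieronymi 2016 and 2019).

I know of no later improvement of [FT], although I could not search the literature.

### New results

**Theorem A.** *The theory of $\mathcal K(T,S_0,S_1)$ is decidable if and only if $(*)$ holds and at least one of the following holds:*

1. *$T$ is infinite or $T\not\subseteq S_0$;*
2. *$|S_0|=1$;*
3. *$|S_0|=2$ and $S_1=\emptyset$.*

*In case 1, the theory remains decidable if the valuations at all finite places of $S_0$ are added as maps into one common copy of $(\mathbb Z\cup\{\infty\},+,<)$.*

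Taking $T=\mathbb P$ recovers [FT, Theorem 1.2]. Even then the last assertion is stronger, since it allows relations such as $v_2(x)=v_3(y)$. Here are some other instances, always with addition and all scalars.

| Structure | Theory |
|---|---|
| A number field that is not totally real, with its ring of integers, all orderings, and $L_{\mathfrak p},M_{\mathfrak p}$ at all finite places | decidable |
| A totally real field with its ring of integers and all orderings | decidable iff the degree is at most $2$ |
| $\mathbb Q$ with $\mathbb Z[1/p]$, $<$ and $L_p$ | decidable |
| $\mathbb F_q(t)$ with $\mathbb F_q[t]$, $L_\infty$, and one of $M_\infty$, $L_{(t)}$ | decidable |
| The same with both $M_\infty$ and $L_{(t)}$ | undecidable |

For $k=\mathbb Q$, the undecidable cases also follow from [FT] and classical results on Büchi arithmetic. The two-place decidability requires a new argument even for $\mathbb Q$. Its variables range over the diagonal copy of $\mathbb Q$ in $\mathbb R\times\mathbb Q_p$, so the real and $p$-adic expansions of a variable are linked.

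For existential theories, call a complex place $\mathfrak p$ with embedding $\sigma$ *rigid* if $\sigma(k)\cap i\mathbb R=\{0\}$. Put $F_{\mathfrak p}=\sigma^{-1}(\mathbb R)$. Let $F$ be the intersection of the $F_{\mathfrak p}$ over the non-rigid complex places in $S_0$, with $F=k$ if there are none.

**Theorem B.** *Suppose that $T$ is infinite or $T\not\subseteq S_0$.*

1. *If every complex place in $S_0$ is rigid and $S_1$ contains no archimedean place, then the existential theory of $\mathcal K(T,S_0,S_1)$ is decidable, and multiplication is not existentially definable.*
2. *Otherwise multiplication is existentially definable, and $\mathrm{Th}_\exists(F,+,\cdot)$ reduces to the existential theory. The two are Turing equivalent if $T=\mathbb P$ and $S_0$ is finite and contains no rigid place.*

Nothing below depends on the status of Hilbert's tenth problem over number fields.

### Sources of the methods

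The local elimination steps in §3 are standard, and gluing them by approximation follows [FT] and Bodirsky–Fehm. Section 4 adapts finite codes for ultimately periodic words (Calbrix–Nivat–Podelski), periodic expansions in Pisot bases (Bertrand, Schmidt), and bounded carries (Frougny). Section 5 is inspired by the coding of sets by best approximations in the work of Hieronymi and his coauthors, and by the undecidability of the weak monadic theory of addition.

## 2. Arithmetic preliminaries

Fix a standard computable presentation of $k$ and its places. Write $k_{\mathfrak p}$ for the completion. At a finite place, $v_{\mathfrak p}$ is the normalized valuation and $q_{\mathfrak p}$ is the size of the residue field. Normalize the absolute values so that the product formula holds. This does not affect $L_{\mathfrak p}$ or $M_{\mathfrak p}$.

The ring $\mathcal O_T$ has fraction field $k$. For $0\neq\nu\in\mathcal O_T$, the quotient $\mathcal O_T/\nu\mathcal O_T$ has $\prod_{\mathfrak p\notin T}q_{\mathfrak p}^{v_{\mathfrak p}(\nu)}$ elements, so representatives can be found by search.

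We use the following standard facts [C, §§14–18].

**(N1) Strong approximation.** If $S\subsetneq T$ is finite and $\mu\in k^\times$, every coset of $\mu\mathcal O_T$ in $k$ is dense in $\prod_{\mathfrak p\in S}k_{\mathfrak p}$.

**(N2) Lattices and units.** If $T$ is finite, then $\mathcal O_T$ is discrete and cocompact in $\prod_{\mathfrak p\in T}k_{\mathfrak p}$, and $\mathcal O_T^\times$ has rank $|T|-1$.

**(N3) Minkowski's lemma.** There is a constant $C_k$ with the following property. Let $\rho_{\mathfrak p}\in|k_{\mathfrak p}^\times|_{\mathfrak p}$ be almost all $1$, with $\prod\rho_{\mathfrak p}\ge C_k$. Then:

- (a) some $y\in k^\times$ satisfies $|y|_{\mathfrak p}\le\rho_{\mathfrak p}$ for all $\mathfrak p$;
- (b) for every adele $\xi$, some $y\in k$ satisfies $|y-\xi_{\mathfrak p}|_{\mathfrak p}\le\rho_{\mathfrak p}$ for all $\mathfrak p$.

Part (b) follows from (a) after enlarging $C_k$. Write the adele ring as $k+W$ for a fixed box $W$, and use (a) to find $\lambda\in k^\times$ such that $\lambda W$ lies in the box with radii $\rho_{\mathfrak p}$. The adele ring also equals $k+\lambda W$.

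For every finite set $S$ of places we have
$$x\in\mathcal O_T\iff x\in\mathcal O_{T\cup S}\ \wedge\bigwedge_{\mathfrak p\in S\setminus T}L_{\mathfrak p}(x,1).\tag{1}$$

## 3. Decidability by quantifier elimination

Let $S$ be a finite set of non-complex places and put $R=\mathcal O_T$. Let $\mathcal A(T,S)$ be the following two-sorted structure.

- The first sort is the vector space $k$, with $1$, the predicate $R$, and the orderings at the real places of $S$.
- The second sort is $\Gamma=(\mathbb Z\cup\{\infty\},+,<)$, with constants for its elements.
- The sorts are connected by the maps $v_{\mathfrak p}$ for finite $\mathfrak p\in S$.

This structure defines $L_{\mathfrak p}$ for all $\mathfrak p\in S$, and $M_{\mathfrak p}$ for finite $\mathfrak p\in S$.

Call a formula *reduced* if it has no quantifiers over $k$. Reduced sentences are decidable: evaluate their $k$-terms and apply Presburger's theorem.

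**Proposition 3.1.** *If $S\subsetneq T$, every formula is effectively equivalent in $\mathcal A(T,S)$ to a reduced formula. The procedure is uniform in $S$ and in an algorithm for $T$.*

*Proof.* If $R=k$, first replace every $R$-atom by "true". It suffices to treat $\exists x\,\varphi$ with $\varphi$ reduced and $x$ a $k$-variable.

*Step 1: normal form.* We may assume that $k$-terms $t$ occur only in atoms $t=0$, $t>_{\mathfrak p}0$, $t\in R$, and in expressions $v_{\mathfrak p}(t)$. Write the terms in which $x$ has nonzero coefficient as $\lambda_i(x-a_i)$, where $a_i$ does not involve $x$.

The possibilities $x=a_i$ are handled by substitution. For the remaining $x$, introduce integer variables $\gamma_{\mathfrak p,i}$ for the values $v_{\mathfrak p}(x-a_i)$. Then distinguish cases according to the signs of the $x-a_i$ and the truth values of the $R$-atoms involving $x$.

This leaves a disjunction of formulas $\exists\bar\gamma\,(\psi\wedge\exists x\,\theta)$, where $\psi$ is reduced and does not involve $x$, and
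$$\theta=\bigwedge_i x\ne a_i\ \wedge\ \theta_R\ \wedge\bigwedge_{\mathfrak p\in S}\theta_{\mathfrak p}.$$
Here:

- for real $\mathfrak p$, the formula $\theta_{\mathfrak p}$ prescribes the strict sign of each $x-a_i$;
- for finite $\mathfrak p$, it is $\bigwedge_i v_{\mathfrak p}(x-a_i)=\gamma_{\mathfrak p,i}$;
- $\theta_R$ has one conjunct $\lambda_i(x-a_i)\in R$ or $\lambda_i(x-a_i)\notin R$ for each $R$-atom involving $x$.

*Step 2: the separate conditions.* For real $\mathfrak p$, the formula $\exists x\,\theta_{\mathfrak p}$ says that each lower bound is less than each upper bound.

For finite $\mathfrak p$, drop the subscript. After a case distinction, assume that $\gamma=\gamma_1$ is the largest $\gamma_i$. The ball $v(x-a_1)\ge\gamma$ splits into $q_{\mathfrak p}$ classes under the equivalence relation $v(a-a')>\gamma$. Hence $\exists x\,\theta_{\mathfrak p}$ holds exactly when:

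- $v(a_i-a_1)=\gamma_i$ whenever $\gamma_i<\gamma$;
- $v(a_i-a_1)\ge\gamma$ whenever $\gamma_i=\gamma$;
- the $a_i$ with $\gamma_i=\gamma$ occupy fewer than $q_{\mathfrak p}$ classes.

These conditions are reduced.

For $\theta_R$, choose $\mu\in k^\times$ with all $\mu\lambda_i\in R$. The solution set of $\theta_R$ is invariant under translation by $\mu R$. If $\theta_R$ has a positive conjunct $\lambda_i(x-a_i)\in R$, it suffices to test $x=a_i+\rho$ for finitely many representatives $\rho$ of $\lambda_i^{-1}R/\mu R$. If it has no positive conjunct, it is solvable. Indeed, either it is the empty conjunction, or there is a place $\mathfrak s\notin T$, and $v_{\mathfrak s}$ is bounded below on the finitely many excluded cosets.

*Step 3: gluing.* Each $\theta_{\mathfrak p}$ defines an open subset of $k_{\mathfrak p}$, and $\theta_R$ defines a union of cosets of $\mu R$. If all these sets are nonempty, (N1) gives infinitely many common solutions in $k$. Thus
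$$\exists x\,\theta\iff\exists x\,\theta_R\ \wedge\bigwedge_{\mathfrak p\in S}\exists x\,\theta_{\mathfrak p},$$
and Step 2 finishes the proof. ∎

Only Step 3 used $S\subsetneq T$. When $T=S$ consists of one finite place, we can replace it by separating integral and fractional parts.

**Proposition 3.2.** *If $k$ is a function field, then $\mathcal A(\{\mathfrak p\},\{\mathfrak p\})$ is decidable.*

*Proof.* Write $v=v_{\mathfrak p}$ and $B_n=\{x\in k:v(x)\ge n\}$. By (N2), fix $n_0$ with $R+B_{n_0}=k$. Then
$$\mu R+B_{n_0+v(\mu)}=k\qquad(\mu\in k^\times).\tag{2}$$
Each set $\nu R\cap B_n$ is finite. It can be listed effectively, since Riemann–Roch gives $|R\cap B_n|$ for all sufficiently negative $n$.

Given a sentence, choose $\mu_0\in k^\times$ that multiplies all coefficients of its $k$-terms into $R$. Using (2), replace each $k$-variable by $\mu_0y+z$, with $y$ ranging over $R$ and $z$ over $B_{n_0+v(\mu_0)}$. Each term becomes $s(\bar y)+u(\bar z)$, where $s$ takes values in $R$ and $u$ takes values in a computable ball $B_n$. With $E=R\cap B_n$, we have
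$$s+u\in R\iff\bigvee_{e\in E}u=e,\qquad s+u=0\iff\bigvee_{e\in E}(s=e\wedge u=-e),$$
$$v(s+u)=\begin{cases}v(e+u)&\text{if }s=e\in E,\\ v(s)&\text{if }s\notin E.\end{cases}$$

We obtain an equivalent *separated* sentence: no $k$-term contains both $y$-variables and $z$-variables, and no $R$-atom contains a $z$-variable. The bounds on the $z$-variables are themselves separated formulas, so we write them out and let those variables range over $k$. We now eliminate quantifiers from the inside, preserving separation.

For $\exists z$, use Steps 1 and 2 above. There is no condition $\theta_R$, so no gluing is needed.

For $\exists y\in R$, use Step 1 with $y\in R$ included in $\theta_R$. The $a_i$ are terms in variables ranging over $R$, so we can compute $\nu\in k^\times$ such that all $y-a_i$ lie in $\nu R$. Take $\mu$ as in Step 2, put $m=n_0+v(\mu)$, and distinguish two cases.

- If some $\gamma_i\ge m$, every solution has the form $y=a_i+e$ with $e\in\nu R\cap B_m$. Substitute these finitely many terms into $\theta$.
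- If all $\gamma_i<m$, the solution set of $\theta_{\mathfrak p}$ is invariant under $B_m$. If nonempty, it meets every coset of $\mu R$, by (2). Thus $\exists y\,\theta$ is equivalent to $\exists y\,\theta_R\wedge\exists y\,\theta_{\mathfrak p}$, with both quantifiers over $k$, and Step 2 applies.

All the resulting formulas are separated, and we end with a reduced sentence. ∎

## 4. Decidability for two places

We show that the two expansions of an element of $k$ can be read from the two halves of one periodic sequence. We first need a decidable logic that can express periodicity.

### 4.1 A monadic theory

Let $\mathcal U$ be the family of subsets of $\mathbb Z$ that are ultimately periodic in each direction. Let $\mathrm{Per}(X)$ mean that $X+n=X$ for some $n\ge1$. Put
$$\mathcal M=(\mathbb Z,\mathcal U;\ \in,<,0,\mathrm{Per}).$$
Set quantifiers range over $\mathcal U$ only.

**Lemma 4.1.** *The theory of $\mathcal M$ is decidable.*

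*Proof.* Replace integers by singletons. We may take the atomic relations to be inclusion, being a singleton, the order on singletons, $0\in X$, and $\mathrm{Per}(X)$.

An $m$-tuple of sets is a bi-infinite word $\xi$ over $\Sigma=\{0,1\}^m$. A *code* for it is a quadruple $u=(a,b,c,d)$ of words of the same positive length such that
$$\xi=\cdots aaab\,.\,cddd\cdots,$$
where $c$ starts at position $0$. Regard $u$ as one word over $\Sigma^4$.

Every nonempty word over $\Sigma^4$ codes a tuple from $\mathcal U$. Every such tuple has a code, and at most one of each length. If $u$ has length $n$ and $N\geq2$, the code of length $Nn$ for the same tuple is
$$u^{[N]}=(a^N,\ a^{N-1}b,\ cd^{N-1},\ d^N)=f_1(u)\,f_2(u)^{N-2}f_3(u),$$
where
$$f_1(u)=(a,a,c,d),\qquad f_2(u)=(a,a,d,d),\qquad f_3(u)=(a,b,d,d).$$
The $f_i$ are letter-to-letter homomorphisms.

We show by induction that the language $W_\varphi$ of all codes of tuples satisfying $\varphi$ is effectively regular.

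A periodic set that is eventually $n$-periodic is $n$-periodic everywhere. So $\mathrm{Per}(X)$ says exactly that the four tracks belonging to $X$ coincide, which is a regular condition. The other atomic relations are plainly regular conditions on codes. Boolean connectives correspond to Boolean operations on languages of nonempty words.

For $\exists X\,\varphi$, let $W'$ be the regular language obtained from $W_\varphi$ by erasing the tracks of $X$. Any witness $X$ has a code whose length is a multiple of $|u|$. Therefore
$$u\in W_{\exists X\varphi}\iff u^{[N]}\in W'\text{ for some }N\ge2.$$
Compute a homomorphism $\eta$ to a finite monoid that recognizes $W'$. The right side depends only on the triple $(\eta f_1(u),\eta f_2(u),\eta f_3(u))$. It can be decided from that triple by listing the powers of the middle entry. The triple is itself a homomorphic image of $u$ in a finite monoid, so $W_{\exists X\varphi}$ is effectively regular.

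Finally, a sentence is true exactly when its language is nonempty. ∎

### 4.2 Interpreting the field

**Proposition 4.2.** *If $T=\{\mathfrak p,\mathfrak q\}$ consists of two non-complex places, then $\mathcal K(T,T,\emptyset)$ is decidable.*

*Proof.* Put $R=\mathcal O_T$. Finitely many elements of $R$ generate the field $k$, and every scalar multiplication is effectively definable from addition and multiplication by these generators. It therefore suffices to interpret in $\mathcal M$ the structure with only these finitely many scalars.

By (N2), choose $\beta\in R^\times$ with $|\beta|_{\mathfrak p}<1<|\beta|_{\mathfrak q}$. After squaring, $\beta$ is positive at every real place. Give $V=k_{\mathfrak p}\times k_{\mathfrak q}$ the maximum norm, and embed $k$ diagonally. Choose $B>0$ such that every point of $V$ is within $B$ of $R$. The digit set
$$D=\{r\in R:\|r\|\le(1+\|\beta\|)B\}$$
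is finite.

*Step 1: names.* A *name* is a pair $(a,d)$ of sequences in $D^{\mathbb Z}$, with $a$ finitely supported and $d$ periodic. Representing sequences by their level sets, the names form a definable set in $\mathcal M$.

If $n$ is a period of $d$, define the value of the name by
$$x=\sum_i a_i\beta^i+\frac{d_0+d_1\beta+\dots+d_{n-1}\beta^{n-1}}{1-\beta^n}\in k.$$
Summing geometric series gives
$$x=\sum_i a_i\beta^i+\sum_{i\ge0}d_i\beta^i\ \text{ in }k_{\mathfrak p},\qquad x=\sum_i a_i\beta^i-\sum_{i<0}d_i\beta^i\ \text{ in }k_{\mathfrak q}.\tag{3}$$
In particular, the value does not depend on $n$.

*Step 2: the values of the names $(a,0)$ are exactly the elements of $R$.* These values lie in $R$ because $\beta$ is a unit. Conversely, given $r\in R$, choose $r_j\in R$ within $B$ of the point $(\beta^{-j}r,0)\in V$. We may take $r_j=0$ for $j\ll0$ and $r_j=\beta^{-j}r$ for $j\gg0$. Then $a_j=\beta r_{j+1}-r_j$ lies in $D$ and vanishes for large $|j|$. The sum $\sum a_j\beta^j$ telescopes to $r$.

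*Step 3: every $x\in k$ has a name.* Write $x=r/s$ with $r,s\in R$. Since $\beta$ has finite order modulo $s$, the class of $\beta^{-j}x$ in $k/R$ is periodic in $j$, say with period $n$. Choose an $n$-periodic sequence of representatives $x_j$ with $\|x_j\|\le B$. Then $d_j=x_j-\beta x_{j+1}$ lies in $D$, and
$$\sum_{j=0}^{n-1}d_j\beta^j=(1-\beta^n)x_0.$$
So $(0,d)$ has value $x_0$. Now apply Step 2 to $x-x_0\in R$.

*Step 4: reading an expansion.* Fix a finite set $E\subset R$. Let $e\in E^{\mathbb Z}$ be a sequence represented in $\mathcal M$ with $e_i=0$ for $i\ll0$, and put $x=\sum e_i\beta^i\in k_{\mathfrak p}$. Define the carries
$$c_j=\sum_{i<j}e_i\beta^{i-j}\in R.$$
They are determined by $c_j=0$ for $j\ll0$ and the recursion $\beta c_{j+1}=c_j+e_j$. Geometric series give a bound $H$, depending only on $E$ and $\beta$, such that
$$|c_j|_{\mathfrak q}\le H,\qquad|\beta^{-j}x-c_j|_{\mathfrak p}\le H.\tag{4}$$

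Let $Q=\{c\in R:\|c\|\le H\}$, a finite set. By (4), $x=0$ if and only if all carries lie in $Q$. If $x\neq0$, there is a first $j$ with $c_j\notin Q$, and this $c_j$ lies in the finite set $\beta^{-1}(Q+E)\setminus Q$.

For each $c$ in that set, the statement "the first exit from $Q$ is at $j$, and $c_j=c$" is definable in $\mathcal M$. One quantifies over the finitely supported sequence $(c_i)_{i\le j}$ and states the recursion. In particular, $x=0$ is definable.

At the first exit, (4) gives $|c|_{\mathfrak p}>H\ge|\beta^{-j}x-c|_{\mathfrak p}$.

- If $\mathfrak p$ is real, $x$ has the sign of $c$. So $x>0$ is definable.
- If $\mathfrak p$ is finite, $v_{\mathfrak p}(x)=j\,v_{\mathfrak p}(\beta)+v_{\mathfrak p}(c)$. For a second expansion with exit data $(j',c')$, the inequality $v_{\mathfrak p}(x)\ge v_{\mathfrak p}(x')$ says that $j-j'$ is at least a constant depending on $c,c'$. This is definable from $<$.

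The same argument applies at $\mathfrak q$, with $\beta^{-1}$ in place of $\beta$ and the order of $\mathbb Z$ reversed.

*Step 5: the interpretation.* Both digit sequences in (3) are definable from a name. Equality, addition and multiplication by a fixed element of $R$ are expressed by the vanishing of a digitwise linear combination of $\mathfrak p$-expansions. They are therefore definable by Step 4. That step also defines $L_{\mathfrak p}$ and $L_{\mathfrak q}$, through the ordering at a real place. Step 2 defines $R$, and Step 3 gives surjectivity. Lemma 4.1 completes the proof. ∎

## 5. Undecidability

**Proposition 5.1.** *Suppose that $T$ is finite, $T\subseteq S_0$, and $S_0$ contains no complex place. If $|S_0|\ge3$, or if $|S_0|=2$ and $S_1\ne\emptyset$, then $\mathcal K(T,S_0,S_1)$ is undecidable.*

We will define sparse finite sets of heights, and addition of heights, both up to bounded error. Together they interpret all finite graphs.

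The hypotheses imply that $k$ has no complex place. Fix $\mathfrak q\in T$ and $\mathfrak p\in S_0\setminus\{\mathfrak q\}$. Because $T\subseteq S_0$ is finite, the set
$$\Lambda=\{y\in k:|y|_{\mathfrak s}\le1\text{ for all }\mathfrak s\ne\mathfrak q\}$$
is definable. Put
$$h(y)=\log_2|y|_{\mathfrak q},\qquad w_{\mathfrak s}(y)=-\log_2|y|_{\mathfrak s},\qquad w=w_{\mathfrak p},$$
with $h(0)=-\infty$ and $w_{\mathfrak s}(0)=\infty$. We call $h$ the height. By (N2), each subset of $\Lambda$ of bounded height is finite. The triangle inequality gives
$$h(y-z)\le\max(h(y),h(z))+1,\qquad w(y-z)\ge\min(w(y),w(z))-1.$$

**Lemma 5.2.** *There is $c\ge1$ such that:*

- *(a) if $y\ne z$ lie in $\Lambda$, then $w(y-z)\le\max(h(y),h(z))+c$;*
- *(b) for $y\in\Lambda$ and $t\ge1$, some $z\in\Lambda$ satisfies $h(z)\le t+c$ and $|w(z-y)-t|\le c$.*

*Proof.* For (a), apply the product formula to $y-z$. Outside $\{\mathfrak p,\mathfrak q\}$, its absolute value is at most $1$ at finite places and at most $2$ at real places.

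For (b), we choose $\eta\in k_{\mathfrak p}$ and a radius $\rho$. If $\mathfrak p$ is real, take $|\eta|_{\mathfrak p}=2^{-t}$ with $y\eta\le0$, and $\rho=|\eta|_{\mathfrak p}/2$. If $\mathfrak p$ is finite, take $|\eta|_{\mathfrak p}$ maximal subject to being at most $2^{-t}$, and $\rho=|\eta|_{\mathfrak p}/q_{\mathfrak p}$.

In both cases the ball of radius $\rho$ around $y+\eta$ lies in the unit ball of $k_{\mathfrak p}$, and its points $z$ satisfy $w(z-y)=t+O(1)$. Apply (N3)(b) with this ball at $\mathfrak p$, a sufficiently large ball of radius $O(2^t)$ around $0$ at $\mathfrak q$, and unit balls elsewhere. ∎

Define the set of *best approximations* to $x$ by
$$\mathrm{BA}(x)=\big\{y\in\Lambda\setminus\{0\}:\ \forall z\in\Lambda\ \big(h(z)\le h(y)\to w(x-z)\le w(x-y)\big)\big\}.$$
This is a definable family. Put $C=2c+2$.

**Lemma 5.3.** *Let $n\ge0$ and $0=t_0<t_1<\dots<t_n$, with all gaps at least $10C$. There is $x\in k$ such that:*

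- *every element of $\mathrm{BA}(x)$ has height within $C$ of one of $t_1,\dots,t_n$;*
- *each of $t_1,\dots,t_n$ is within $C$ of the height of an element of $\mathrm{BA}(x)$.*

*Proof.* Put $y_0=0$. By Lemma 5.2(b), choose $y_1,\dots,y_n\in\Lambda$ successively with
$$h(y_i)\le t_i+c,\qquad|w(y_i-y_{i-1})-t_i|\le c.$$
Let $x=y_n$. Each $|y_{i+1}-y_i|_{\mathfrak p}$ is at most a quarter of $|y_i-y_{i-1}|_{\mathfrak p}$, so
$$|w(x-y_{i-1})-t_i|\le c+1\qquad(1\le i\le n).$$
In particular, $w(x-y_i)$ is strictly increasing in $i$.

We claim that for $1\le i\le n$,
$$y\in\Lambda\setminus\{y_{i-1}\}\ \text{ and }\ w(x-y)\ge w(x-y_{i-1})\quad\Longrightarrow\quad h(y)\ge t_i-C.\tag{5}$$
Indeed, the hypotheses give $w(y-y_{i-1})\ge t_i-c-2$. By Lemma 5.2(a), $\max(h(y),h(y_{i-1}))\ge t_i-C$. But $h(y_{i-1})\le t_{i-1}+c<t_i-C$, which proves (5). Taking $y=y_i$ shows that $|h(y_i)-t_i|\le C$.

Now let $y\in\mathrm{BA}(x)$, and take the largest $i$ with $h(y_i)\le h(y)$. Then $w(x-y)\ge w(x-y_i)$. If $y=y_i$, then $i\ge1$ and $h(y)$ is within $C$ of $t_i$. Otherwise $i<n$, since $w(x-y_n)=\infty$, and (5) gives
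$$t_{i+1}-C\le h(y)<h(y_{i+1})\le t_{i+1}+C.$$

Conversely, fix $i\ge1$. Among the finitely many $y\in\Lambda$ with $h(y)\le h(y_i)$, choose one maximizing $w(x-y)$. Then $w(x-y)>w(x-y_{i-1})$, so (5) gives $|h(y)-t_i|\le C$. In particular $y\ne0$, and $y\in\mathrm{BA}(x)$ by maximality. ∎

The next lemma shows that, by the product formula, a third place can play the role of a predicate $M$.

**Lemma 5.4.** *There are a definable relation $\mathrm{Add}\subseteq(k^\times)^3$ and a constant $c'$ such that:*

- *(a) $\mathrm{Add}(a,b,d)$ implies $|h(a)+h(b)-h(d)|\le c'$;*
- *(b) for all $s,t\ge0$, some $(a,b,d)\in\mathrm{Add}$ has $|h(a)-s|\le c'$ and $|h(b)-t|\le c'$.*

*Proof.* For a finite nonempty $P\subseteq S_0\setminus\{\mathfrak q\}$, let $\mathrm{Min}_P$ consist of those $y\in\Lambda\setminus\{0\}$ for which no $z\in\Lambda\setminus\{0\}$ satisfies both $h(z)<h(y)$ and $w_{\mathfrak s}(z)\ge w_{\mathfrak s}(y)$ for all $\mathfrak s\in P$. This set is definable.

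The product formula gives $h(y)\ge\sum_{\mathfrak s\in P}w_{\mathfrak s}(y)$ on $\Lambda\setminus\{0\}$. On the other hand, for any reals $t_{\mathfrak s}\ge0$, (N3)(a) gives $z\in\Lambda\setminus\{0\}$ with
$$w_{\mathfrak s}(z)\ge t_{\mathfrak s}\quad(\mathfrak s\in P),\qquad h(z)\le\sum_{\mathfrak s\in P}t_{\mathfrak s}+O(1).$$
Taking $t_{\mathfrak s}=w_{\mathfrak s}(y)$ shows that
$$h(y)=\sum_{\mathfrak s\in P}w_{\mathfrak s}(y)+O(1)\qquad(y\in\mathrm{Min}_P).\tag{6}$$
For arbitrary $t_{\mathfrak s}\ge0$, take such a $z$ of least height. It lies in $\mathrm{Min}_P$, and $\sum w_{\mathfrak s}(z)\le h(z)\le\sum t_{\mathfrak s}+O(1)$. Hence
$$\text{some }z\in\mathrm{Min}_P\text{ has }w_{\mathfrak s}(z)=t_{\mathfrak s}+O(1)\text{ for all }\mathfrak s\in P.\tag{7}$$
The implied constants depend only on $k$, $\mathfrak q$ and $P$.

Write $y\sim_{\mathfrak s}z$ for $L_{\mathfrak s}(\lambda y,z)\wedge L_{\mathfrak s}(\lambda z,y)$. On $k^\times$ this says $|w_{\mathfrak s}(y)-w_{\mathfrak s}(z)|\le w_{\mathfrak s}(\lambda)$. Fix $\lambda=\lambda_{\mathfrak s}\in k^\times$ so that this tolerance exceeds three times the constants in (7) for the sets $P$ used below. At least one of the following cases applies.

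- If $\mathfrak q\in S_1$, let $\mathrm{Add}$ be $M_{\mathfrak q}$ restricted to $k^\times$.
- If $\mathfrak p\in S_1$, let $\mathrm{Add}(a,b,d)$ say
$$a,b,d\in\mathrm{Min}_{\{\mathfrak p\}}\ \wedge\ \exists e\,\big(M_{\mathfrak p}(a,b,e)\wedge e\sim_{\mathfrak p}d\big).$$
- If there is a third place $\mathfrak r\in S_0$, let $\mathrm{Add}(a,b,d)$ say
$$a\in\mathrm{Min}_{\{\mathfrak p\}}\ \wedge\ b\in\mathrm{Min}_{\{\mathfrak r\}}\ \wedge\ d\in\mathrm{Min}_{\{\mathfrak p,\mathfrak r\}}\ \wedge\ d\sim_{\mathfrak p}a\ \wedge\ d\sim_{\mathfrak r}b.$$

The first case is immediate. In the other two, (a) follows from (6). For (b), choose $a,b,d$ by (7), with targets $s,\ t,\ s+t$ in the second case and $s,\ t,\ (s,t)$ in the third, and apply (6). ∎

*Proof of Proposition 5.1.* Fix $\lambda\in k^\times$ with $\Delta:=h(\lambda)\ge2C+3c'$. The relation
$$a\approx b\iff|h(a)-h(b)|\le\Delta$$
is definable on $k^\times$. For parameters $x,x'$, consider the vertex set $\mathrm{BA}(x)$ modulo $\approx$, with edge relation
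$$E(u,u')\iff\exists a,b,d,e\ \big(\mathrm{Add}(a,b,d)\wedge a\approx u\wedge b\approx u'\wedge d\approx e\wedge e\in\mathrm{BA}(x')\big).$$

We show that every simple graph $G$ on $\{1,\dots,n\}$ arises in this way. Put $N=10\Delta$ and $t_i=2^iN$. The sums $t_i+t_j$ with $i\le j$ are distinct multiples of $N$. By Lemma 5.3, choose $x$ for the set $\{t_1,\dots,t_n\}$ and $x'$ for the set $\{t_i+t_j:ij\text{ is an edge of }G\}$.

Since $2C\le\Delta<N-2C$, the relation $\approx$ is an equivalence relation on $\mathrm{BA}(x)$, with one class for each $t_i$. Let $u,u'$ lie in the classes of $t_i,t_j$.

If $ij$ is an edge, apply Lemma 5.4(b) to $t_i,t_j$. The resulting $d$ has height within $3c'$ of $t_i+t_j$, so $E(u,u')$ holds.

Conversely, if $E(u,u')$ holds, then for some edge $i'j'$,
$$|t_i+t_j-t_{i'}-t_{j'}|\le3(C+\Delta)+c'<N.$$
This forces $\{i,j\}=\{i',j'\}$. So the interpreted graph is $G$.

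For a graph sentence $\sigma$, let $\sigma^*$ say: "for all $x,x'$, if these formulas define a nonempty simple graph, then it satisfies $\sigma$." The set of $\sigma$ for which $\sigma^*$ is true contains every sentence true in all graphs. It contains no sentence that fails in some finite graph. By Lavrov's theorem [L; see also ELTT], no computable set has these two properties. ∎

## 6. Proof of Theorem A

Suppose $(*)$ fails. By [FT, Theorem 1.1(b),(c)], the linear theory is already undecidable with $L_{\mathfrak p}$ at one complex place, or with $L_{\mathfrak p},M_{\mathfrak p}$ at one real place. So assume $(*)$ from now on.

Suppose condition 1 holds. A given sentence mentions only a finite set $S\subseteq S_0$ of places, and $T\not\subseteq S$. By (1), it translates into a sentence of $\mathcal A(T\cup S,S)$. Since $S\subsetneq T\cup S$, Proposition 3.1 decides it. This also proves the assertion about the common value sort.

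Suppose condition 1 fails, so that $T$ is finite and $\emptyset\ne T\subseteq S_0$.

- If $|S_0|\le2$ and $S_1=\emptyset$, enlarge $S_0$ to a two-element set $S$, adding a finite place if necessary. By (1), our structure is definable in $\mathcal K(S,S,\emptyset)$, which is decidable by Proposition 4.2.
- If $|S_0|=1$ and $S_1\ne\emptyset$, then $T=S_0=S_1$ consists of one finite place. So $k$ is a function field, and Proposition 3.2 gives decidability.
- In all remaining cases, Proposition 5.1 gives undecidability. ∎

## 7. Proof of Theorem B

At a real or rigid place, elements $x,y\in k$ satisfy
$$|x|_{\mathfrak p}=|y|_{\mathfrak p}\iff x=\pm y.\tag{8}$$
For rigid places this is observed in [FT]: if $|x|_{\mathfrak p}=|y|_{\mathfrak p}$ and $x\ne y$, then $(x+y)/(x-y)$ is purely imaginary, hence zero.

**Part 1.** Take a quantifier-free formula, and let $S$ be the set of places it mentions. By (1), we may replace $T$ by $T\cup S$ and assume $S\subsetneq T$.

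List the terms of the formula together with their pairwise sums and differences. Distinguish cases according to which listed affine forms vanish and which $L$-, $M$- and $\mathcal O_T$-atoms hold. In each case, parametrize by $k^d$ the affine subspace defined by the vanishing forms. Discard the case if this subspace is empty, or if a form required to be nonzero vanishes identically on it. Each remaining case asks for a point of $k^d$ that:

- avoids finitely many hyperplanes;
- lies in a set $W$, defined by $\mathcal O_T$-literals and invariant under some $(\mu\mathcal O_T)^d$ with $\mu\ne0$;
- lies in an open set $U_{\mathfrak p}\subseteq k_{\mathfrak p}^d$ for each $\mathfrak p\in S$.

At finite places, openness holds because the absolute values of nonvanishing forms are locally constant. At an archimedean place, consider a literal in $L_{\mathfrak p}(s,t)$. Either $s=\pm t$ identically and its truth value is constant, or (8) lets us replace it by a strict inequality.

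By (N1), the case has a solution exactly when $W$ and all $U_{\mathfrak p}$ are nonempty. Proposition 3.1 decides this for $W$ and for the finite places. Tarski's theorem decides it for the archimedean places.

Moreover, (N1) shows that the solutions of a solvable case are Zariski dense in $k^d$. Hence the Zariski closure of every existentially definable set is a finite union of affine subspaces. The graph of multiplication does not have this property.

**Part 2.** We use two results from [FT, §§4.2–4.3]:

- at a real place, $L_{\mathfrak p}$ and $M_{\mathfrak p}$ define multiplication without quantifiers;
- at a non-rigid complex place, $L_{\mathfrak p}$ existentially defines the field $(F_{\mathfrak p},+,\cdot)$.

In the second situation, expansion in a basis of $k/F_{\mathfrak p}$ defines multiplication on $k$ existentially. The only remaining possibility is a rigid place in $S_1$. There (8) gives
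$$xy=z\iff M_{\mathfrak p}(x,y,z)\wedge M_{\mathfrak p}(x,y+1,z+x).$$
Indeed, if $z=-xy\ne0$, the second condition would give $y+1=\pm(1-y)$, which is impossible. Thus multiplication and $F$ are always existentially definable, which gives the reduction.

For the converse reduction, assume that $T=\mathbb P$ and that $S_0$ is finite with no rigid place. Write elements of $k$ in coordinates over $F$. Valuation rings and orderings of number fields are existentially definable with parameters ([R]; for orderings see also [FT, §4.2]). This gives existential definitions over $F$ of the predicates at finite places and of their negations.

Every archimedean place in $S_0$ is real on $F$. In coordinates, its predicates are polynomial conditions with real algebraic coefficients. By Tarski's theorem they are quantifier-free definable from the corresponding ordering of $F$. So they and their negations are also existentially definable in the field $F$.

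Finally, remove the parameters by quantifying over a root of the minimal polynomial of a primitive element of $F$. This is valid because any two such roots in $F$ differ by an automorphism of $F$. ∎

## References used in the proofs

[C] J. W. S. Cassels, *Global fields*, in: Algebraic Number Theory (Cassels and Fröhlich, eds.), Academic Press, 1967.

[ELTT] Yu. L. Ershov, I. A. Lavrov, A. D. Taimanov, M. A. Taitslin, *Elementary theories*, Russian Math. Surveys 20 (1965).

[FT] A. Fehm, P. Touchard, *Linear theories of global fields with absolute values*, arXiv preprint, March 2026.

[L] I. A. Lavrov, *Effective inseparability of the sets of identically true and finitely refutable formulas for certain elementary theories*, Algebra i Logika 2 (1963).

[R] R. Rumely, *Undecidability and definability for the theory of global fields*, Trans. Amer. Math. Soc. 262 (1980).
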